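\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hr}{\mathcal{H}_r}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Inf}{Inf}

\title{The Degree Needed to Find Large Independent Sets\\ in Sparse and Dense Random Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

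\begin{document}
\maketitle

\begin{abstract}
We study the degree a polynomial needs in order to find a large independent set in the random $r$-uniform hypergraph with edge probability $p\le 1/2$ and large average degree $d$. For constant $d$, Dhawan and Wang located a threshold $\Phi$ and showed that polynomials of degree $O(n/\log n)$ cannot exceed it with probability very close to one. We show, at every density, that a degree-$D$ polynomial reaches size $(1+\eps)\Phi$ with probability $O(D/(\Phi\log d))$, and that degree $O(\Phi\log d)$ suffices to reach the optimum. For $D\le\Phi^{1-\eps}$, hardness persists even if the polynomial only has to output a list of $d^{c}\Phi$ vertices containing the independent set.

We also prove lower bounds \emph{below} the threshold. For constant $p$, finding any fixed fraction of the optimum requires degree $\Theta((\log n)^{r/(r-1)})$. In particular, normalized polynomials of degree $o(\log^2n)$ cannot find independent sets of size $\eps\log_2n$ in $G(n,1/2)$. This proves a conjecture from a 2024 AIM workshop, which asked for $\eps=0.9$, and answers a question of Dhawan and Wang.
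\end{abstract}

\tableofcontents

\section{Introduction}

An \emph{$r$-uniform hypergraph} $H$ on $[n]$ is a family of $r$-element subsets of $[n]$, called edges. A set of vertices is \emph{independent} if it contains no edge, and $\alpha(H)$ is the largest size of such a set. In $H\sim\Hr(n,p)$, each $r$-set is an edge independently with probability $p$. Throughout, $r\ge2$ is fixed, $p\in(0,1/2]$ may depend on $n$, and
\[
d=p\binom{n-1}{r-1},\qquad q=\log\frac1{1-p},\qquad \lambda=\frac{\log d}{r-1},\qquad
\Phi=\left(\frac{(r-1)!\,\lambda}{q}\right)^{1/(r-1)} .
\]
For constant $d$ we have $\Phi\sim n\big(\frac{1}{r-1}\cdot\frac{\log d}{d}\big)^{1/(r-1)}$, and for $G(n,1/2)$ we have $\Phi\sim\log_2n$. The independence number is close to $r^{1/(r-1)}\Phi$, both for large constant $d$ \cite{KS} and for constant $p$ \cite{DDKMS}. Known efficient algorithms stop at about $\Phi$.

Dhawan and Wang \cite{DW}, extending a theorem of Wein \cite{Wein} on graphs, proved that $\Phi$ is the threshold for low-degree polynomials when $d$ is a large constant. Their impossibility theorem covers degree $D=O(n/\log n)$, and it excludes only algorithms whose failure probability is at most $e^{-CD\log n}$. They also asked where the low-degree threshold lies for constant $p$. We strengthen their theorem and answer their question.

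\begin{Theorem*}[Informal version of Theorems~\ref{thm:find} and~\ref{thm:list} and Proposition~\ref{prop:upper}]
Fix $\eps>0$ and let $d$ be large.
\begin{itemize}
\item At every density, a degree-$D$ polynomial finds an independent set of size $(1+\eps)\Phi$ with probability $O(D/(\Phi\log d))$. Degree $O(\Phi\log d)$ suffices to reach the optimum.
\item If $D\le\Phi^{1-\eps}$, it cannot even produce a short list of vertices containing such a set.
\item If $p\ge(\log n)^{-O(1)}$, degree $\Omega(\Phi\log d)$ is already needed for size $\eps\Phi$.
\end{itemize}
\end{Theorem*}

Thus in dense hypergraphs the low-degree threshold is not $\Phi$. Up to a constant factor, reaching a small fraction of the optimum takes the same degree as reaching the optimum.

\subsection{Relation to Prior Work}

\paragraph{Above the threshold.}
Gamarnik and Sudan \cite{GS} introduced the overlap gap property (OGP) to obstruct local algorithms, and Rahman and Vir\'ag \cite{RV} obtained the sharp constant. The method was carried over to polynomials in \cite{GJW,Wein}. The strongest earlier result we know of is due to Huang and Sellke \cite{HS}. Working with a randomized rounding, they proved that the success probability is $o(1)$ for degree $o(n)$ in sparse graphs and for degree $o(\log^2n)$ in $G(n,1/2)$, in the range where the OGP holds. So for $r=2$ and these two densities, the qualitative content of Theorem~\ref{thm:find} is theirs. That theorem adds all uniformities, all intermediate densities, and a bound linear in $D$. According to \cite{DKMMW}, no low-degree results were known for $1/n\ll p\ll1$, even for graphs. We know of no earlier result for lists.

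\paragraph{Below the threshold.}
The greedy algorithm reaches $(1-o(1))\log_2n$ in $G(n,1/2)$ \cite{GM}, and this is optimal for online algorithms \cite{GKW}; see \cite{DDKMS} for hypergraphs. It was conjectured at an AIM workshop \cite{AIM} that polynomials of degree $o(\log^2n)$ nevertheless fail to reach $0.9\log_2n$. The conjecture is restated in \cite{GKW,DDKMS} and is listed as open in the October 2026 paper \cite{DKMMW}. A weaker variant is reported in \cite{DDKMS} to have been proved at the workshop. Corollary~\ref{cor:main}(a) proves the conjecture in the normalized framework of \cite{Wein,DW}.

\paragraph{Borrowed ideas.}
Lemma~\ref{lem:closure} is a reformulation of the forbidden structure of \cite{Wein,DW}. The principle that an OGP failing with probability $e^{-N}$ should obstruct degree $o(N)$ comes from \cite{HS}. So does the idea of proving a matching upper bound by truncating a noise-stable solution, which is done there for spin glasses. Lemma~\ref{lem:cover} is in the spirit of the container method \cite{KW}. Conditioning on a few vertices of the output, as in Lemma~\ref{lem:amplify}, resembles correlation rounding \cite{RT}.

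\subsection{The Low-Degree Framework}

A \emph{random degree-$D$ polynomial} is a map $f=f(H,\omega)\in\mathbb{R}^n$, where $\omega$ is a seed independent of $H$ and, for each $\omega$, every coordinate $f_v$ is a polynomial of degree at most $D$ in the edge indicators. Let $\chi(y)=\min\{1,\max\{0,2y-1\}\}$, applied coordinatewise to vectors.

\begin{Definition}\label{def:success}
We say that $f$ \emph{$\eta$-finds size $k$} if $H$ has an independent set $S$ with $|S|\ge k$ and $\|\chi(f)-\one_S\|^2\le\eta k$. We say that $f$ \emph{lists size $k$} if $\{v:f_v\ge1/2\}$ contains an independent set of size at least $k$.
\end{Definition}

The rounding in \cite{DW} takes $I=\{v:f_v\ge1\}$ and $J=\{v:1/2<f_v<1\}$. It outputs the set $\tilde I$ of vertices of $I$ lying in no edge inside $I$, provided that $|I\setminus\tilde I|+|J|\le\eta'n$. If that output has size at least $k$, then $f$ $(\eta'n/k)$-finds size $k$. In turn, if $f$ $\eta$-finds size $k$, then it lists size $(1-\eta)k$. Our lower bounds therefore apply to the rounding of \cite{DW}. As in that paper, we assume a bound on $\E\|f\|^2$. Such a bound also limits the expected length of the list, which is at most $4\E\|f\|^2$.

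\subsection{Main Results}

Our first result contains the impossibility theorem \cite[Theorem~1.6]{DW}.

\begin{Theorem}[Impossibility of finding]\label{thm:find}
For $r\ge2$ and $\eps\in(0,1)$ there are $\eta,C,d^*>0$ such that the following holds whenever $d\ge d^*$. Let $k\ge(1+\eps)\Phi$ and $D,\xi\ge1$. Every random degree-$D$ polynomial with $\E\|f\|^2\le\xi k$ satisfies
\[
\P[f\text{ $\eta$-finds size }k]\le\frac{C\xi D}{\Phi\log d}.
\]
\end{Theorem}

For constant $d$ the bound is $O(\xi D/n)$. Since $p\binom kr=O(\Phi\log d)$ when $k=O(\Phi)$, the next statement shows that the range of degrees is optimal.

\begin{Proposition}[Achievability]\label{prop:upper}
For all integers $k,D\ge1$ and all $\eta>0$, there is a degree-$D$ polynomial with $\E\|f\|^2\le k$ that $\eta$-finds size $k$ with probability at least $\P[\alpha(H)\ge k]-8p\binom kr/(\eta D)$.
\end{Proposition}

Our main result concerns lists, and it applies on both sides of the threshold.

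\begin{Theorem}[Impossibility of listing]\label{thm:list}
For $r\ge2$ and $\gamma>0$ there are $c,d^*>0$ such that the following holds whenever $d\ge d^*$. Let $L\ge1$ be an integer and let $R\ge1$. Suppose that
\[
RL^{r-1}\le\frac{c\log d}{\log\log d}\quad\text{if }\gamma\le1,\qquad\qquad
R\le\frac{c\log d}{\log\log d}\quad\text{if }\gamma>1 .
\]
If $f$ is a random degree-$D$ polynomial with
\[
D\le c\,\min\{R^L,\,103^{-L}\Phi\}\log d\qquad\text{and}\qquad\E\|f\|^2\le d^c\,\Phi,
\]
then $f$ lists size $\gamma\Phi$ with probability at most $d^{-c}$.
\end{Theorem}

The bounds $d^c\Phi$ and $d^{-c}$ are best possible apart from the value of $c$. Indeed, the all-ones vector lists every independent set and has squared norm $n\le d\Phi$, and an algorithm may output it with probability $1/d$.

\begin{Corollary}\label{cor:main}
Fix $r\ge2$ and $\gamma,\eps,\nu>0$, and let $c$ be as in Theorem~\ref{thm:list}. There is $c'>0$ such that the following holds for large $d$. Suppose that a random degree-$D$ polynomial with $\E\|f\|^2\le d^c\Phi$ lists size $\gamma\Phi$ with probability greater than $d^{-c}$.
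\begin{enumerate}
\item[(a)] If $p\ge(\log n)^{-\nu}$, then $D\ge c'\Phi\log n$.
\item[(b)] For every $p\le1/2$, we have $D\ge\min\big\{\Phi^{1-\eps},\ \exp\big(c'(\log d/\log\log d)^{1/(r-1)}\big)\big\}$.
\item[(c)] If $\gamma>1$, then $D\ge\Phi^{1-\eps}$.
\end{enumerate}
\end{Corollary}

Combine (a) with Proposition~\ref{prop:upper}. For constant $p$, any $0<\gamma<r^{1/(r-1)}$ and any $\eta\in(0,1)$, the least degree of a polynomial with $\E\|f\|^2=O(\Phi)$ that $\eta$-finds size $\gamma\Phi$ with probability $0.99$ is
\[
\Theta\big((\log n)^{r/(r-1)}\big).
\]
For $G(n,1/2)$ it is $\Theta(\log^2n)$ for every size $\gamma\log_2n$ with $0<\gamma<2$.

\subsection{Proof Overview}

We use no interpolation path. Instead we hide a random $\tau$-fraction of the input and ask how well the output $S$ can be guessed from the rest. When $\tau$ is a constant, a short list contains a constant fraction of $S$ only with probability $e^{-\Omega(\Phi\log d)}$, because $S$ must avoid the hidden edges. Both theorems show that a successful low-degree polynomial would allow a better guess.

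For Theorem~\ref{thm:find}, the large independent sets of the visible hypergraph fall into well-separated clusters, each nearly contained in a short list. The log-Sobolev inequality shows that a low-degree polynomial cannot spread its output thinly over many clusters.

Below the threshold this clustering is not available, and we use an induction on $\tau$. For $\tau\approx(\log d)/D$, hypercontractivity gives a good guess. We then alternate two steps. The first multiplies $\tau$ by $R$ and makes the list longer. The second shortens the list again, using a property of the visible hypergraph: inside any moderately small set of vertices, every large independent set is nearly covered by a few small neighborhoods. Each round loses a small part of $S$, which limits the number $L$ of rounds. Above the threshold the lost part can be recovered, so the losses do not accumulate.

\subsection{Concluding Remarks}

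For graphs and $\gamma<1$, Corollary~\ref{cor:main}(b) and Remark~\ref{rem:greedy} place the required degree between $\min\{d^{c'/\log\log d},\Phi^{1-\eps}\}$ and $O(\min\{d^2,\Phi\log d\})$. We do not know whether the factor $\log\log d$ can be removed, or whether the exponent $1/(r-1)$ can be replaced by $1$ for $r\ge3$. We do not treat the balanced problem of \cite{DW}, or polynomials with no normalization. Finally, part (a) applies to sizes that the greedy algorithm reaches easily. It is therefore a limitation of low-degree polynomials on dense inputs, and not evidence of computational hardness.

\section{Preliminaries}

\subsection{Notation}

Constants may depend on $r$ and on fixed parameters such as $\eps$ and $\gamma$, but never on $n$ or $p$. We assume that $d$ is sufficiently large, and $o(1)$ refers to $d\to\infty$, uniformly in $n$ and $p$. We have $p\le q\le2p\le1$, so $\Phi\ge\lambda^{1/(r-1)}\to\infty$. Also $(n/\Phi)^{r-1}=O(d/\lambda)$, so $n/\Phi\le e^\lambda$. Hence, for fixed $a>0$ and $s\ge a\Phi$,
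\begin{equation}\label{eq:count}
[n]\text{ has at most }e^{(1+o(1))\lambda s}\text{ subsets of size at most }s,
\end{equation}
and, if $s$ is an integer,
\begin{equation}\label{eq:binom}
q\binom s{r-1}\ge(1-o(1))\,a^{r-1}\lambda,\qquad q\binom sr\ge(1-o(1))\,\frac{a^{r-1}}r\,\lambda s .
\end{equation}
Since $3^{r-1}/r\ge3/2$, a union bound gives
\begin{equation}\label{eq:alpha}
\P[\alpha(H)\ge3\Phi]\le e^{-\Phi\lambda}.
\end{equation}

\subsection{Hiding Part of the Input}

We generate $H$ in two stages. Sample $H^+\sim\Hr(n,2p)$ and a uniform $x\in\{0,1\}^{H^+}$, and put $H=\{e\in H^+:x_e=1\}$. Given $(\omega,H^+)$, a degree-$D$ polynomial in $H$ is a polynomial of degree at most $D$ in $x$.

For $\tau\in(0,1/2]$, let the \emph{hidden set} $E$ contain each edge of $H^+$ independently with probability $\tau$. The \emph{view} is
\[
\cV_\tau=(\omega,\,H^+,\,E,\,x_{H^+\setminus E}).
\]
Given the view, $x_E$ is uniform. The view determines $H^-=H\setminus E\sim\Hr(n,(1-\tau)p)$, and every independent set of $H$ is independent in $H^-$. The function $y\mapsto-\log(1-y)$ is $2$-Lipschitz on $[0,1/2]$. So any $N$ given $r$-sets are all absent from $H^-$ with probability at most
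\begin{equation}\label{eq:absent}
\min\big\{e^{-(1-2\tau)qN},\ e^{-pN/2}\big\}.
\end{equation}

\begin{Lemma}\label{lem:chaos}
Fix $\tau\in(0,1/2]$ and $a>0$. There is $c_0>0$ with the following property. Let $S=S(H,\omega)$ be an independent set of $H$ with $|S|\le3\Phi$. Then there is an event $\cG$ with $\P[\cG^c]\le e^{-c_0\Phi\lambda}$ such that, for every view and every set $U$ of at most $(\log d)^6\Phi$ vertices,
\[
\P\big[\cG\text{ holds and }|U\cap S|\ge a\Phi\ \big|\ \cV_\tau\big]\le e^{-c_0\Phi\lambda}.
\]
\end{Lemma}

\begin{proof}
Let $s=\lceil a\Phi\rceil$ and $\mu=\tau p\binom sr$, so that $\mu=\Omega(\Phi\lambda)$ by \eqref{eq:binom}. Let $\cG$ be the event that every $s$-subset of $S$ contains at least $\mu/2$ edges of $E$. Given $(H,\omega)$, each non-edge of $H$ lies in $E$ independently with probability $\tau p/(1-p)\ge\tau p$. Chernoff's bound gives $\P[\cG^c]\le2^{3\Phi}e^{-\mu/8}$.

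If $\cG$ holds and $|U\cap S|\ge s$, then some $s$-subset of $U$ contains at least $\mu/2$ edges of $E$, and $x$ vanishes on all of them. Given the view, this has probability at most $\binom{|U|}s2^{-\mu/2}\le e^{O(\Phi\log\log d)}2^{-\mu/2}$.
\end{proof}

\subsection{Fourier Analysis}

For a real function $g$ on a uniform discrete cube, with Fourier coefficients $\hat g(\sigma)$, let
\[
\Inf[g]=\sum_\sigma|\sigma|\,\hat g(\sigma)^2=\frac14\sum_e\E\big(g(x)-g(x^{\oplus e})\big)^2,
\]
where $x^{\oplus e}$ is $x$ with coordinate $e$ flipped. Write $\Ent[h]=\E[h\log h]-\E h\log\E h$. We use the log-Sobolev inequality and Bonami's inequality \cite[Chapters~9 and~10]{OD}:
\begin{equation}\label{eq:lsi}
\Ent[g^2]\le2\Inf[g],\qquad\qquad\|g\|_4^2\le\sum_\sigma3^{|\sigma|}\hat g(\sigma)^2 .
\end{equation}
We also use the variational inequality $\E[hw]\le\Ent[h]+\E h\,\log\E e^w$, valid for $h\ge0$.

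\begin{Lemma}\label{lem:hyper}
Let $(g_J)$ and $(B_J)$ be finite families of real functions and events determined by $(\omega,H^+,x)$, where each $g_J$ has degree at most $D$ in $x$. Put $\phi_J=\P[B_J\mid\cV_\tau]$. For every $\beta>0$,
\[
\sum_J\E\big[|g_J|\,\one_{B_J}\one\{\phi_J\le\beta\}\big]\le\beta^{1/4}e^{\tau D}\Big(\sum_J\E g_J^2\Big)^{1/2}\Big(\sum_J\P[B_J]\Big)^{1/2}.
\]
\end{Lemma}

\begin{proof}
Given the view, regard $g_J$ as a function of $x_E$, and let $Q_J$ be the right side of Bonami's inequality for this function. If $\phi_J\le\beta$, then H\"older's inequality gives
\[
\E\big[|g_J|\one_{B_J}\mid\cV_\tau\big]\le Q_J^{1/2}\phi_J^{3/4}\le\beta^{1/4}Q_J^{1/2}\phi_J^{1/2}.
\]
Given $(\omega,H^+,E)$, the mean of $Q_J$ is $\sum_{\sigma\subseteq H^+}3^{|\sigma\cap E|}\hat g_J(\sigma)^2$. Averaging over $E$ replaces $3^{|\sigma\cap E|}$ by $(1+2\tau)^{|\sigma|}\le e^{2\tau D}$. Thus $\E Q_J\le e^{2\tau D}\E g_J^2$, and Cauchy--Schwarz completes the proof.
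\end{proof}

\section{Finding Independent Sets in $\Hr(n,p)$}

\subsection{Proof of the Achievability Result}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $S(H)$ be the lexicographically first independent $k$-set of $H$, or $\emptyset$ if there is none, and let $g=\one_{S(H)}$. Adding a non-edge $e$ changes $S(H)$ only if $e\subseteq S(H)$. In the orthonormal $p$-biased Fourier basis we therefore have
\[
\sum_\sigma|\sigma|\,\|\hat g(\sigma)\|^2=p(1-p)\sum_e\E\|g(H\cup\{e\})-g(H\setminus\{e\})\|^2\le2kp\sum_e\P[e\subseteq S(H)]\le2kp\binom kr .
\]
Let $f$ be the part of $g$ of degree at most $D$. Then $\E\|f\|^2\le k$ and $\E\|f-g\|^2\le2kp\binom kr/D$. Since $\chi$ is $2$-Lipschitz and $\chi(g)=g$, Markov's inequality shows that $\|\chi(f)-g\|^2>\eta k$ with probability at most $8p\binom kr/(\eta D)$.
\end{proof}

\begin{Remark}
For constant $d$, linear degree also suffices under the stricter rounding of \cite{DW}. Apply that rounding to $\frac32f$, and let $W=\{v:|f_v-g_v|>1/3\}$, so that $\E|W|=O(n^2/D)$. Every rounding error, and every vertex of $S(H)\setminus\tilde I$, lies in $W$ or in an edge meeting $W$. By Cauchy--Schwarz, the expected number of such vertices is $O(n\sqrt{n/D})$ for $D\ge n$.
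\end{Remark}

\begin{Remark}\label{rem:greedy}
Let $r=2$ and let $g$ be the indicator of the greedy independent set for a uniformly random vertex order. Changing one edge changes at most one coordinate of $g$ in expectation over the order \cite{CHK}. The sum in the proof above is then at most $p\binom n2=dn/2$ on average. Truncating at degree $O(dn/\Phi)=O(d^2)$ therefore reproduces the greedy output up to an error $\eta\Phi$, with probability $0.99$.
\end{Remark}

\subsection{Forbidden Structures}

\begin{Lemma}\label{lem:closure}
Fix $\eps\in(0,1)$. There are $c_1>0$ and $C_1\ge1$ such that, for $\tau\le\eps/20$ and $1\le M\le d^{c_1}$, the following holds with probability at least $1-e^{-\Phi\lambda}$. Every set $U$ with $|U|\le M\Phi$ has a superset $\overline U$ with $|\overline U|\le C_1M\Phi$ such that every independent set $S$ of $H^-$ satisfies
\[
|S\cap\overline U|\ge(1+\eps/2)\Phi\quad\Longrightarrow\quad|S\setminus\overline U|<\eps\Phi/20 .
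\]
\end{Lemma}

\begin{proof}
Let $a=\lceil(1+\eps/2)\Phi\rceil$, $b=\lceil\eps\Phi/20\rceil$ and $m=\lceil240M/\eps^2\rceil$. Choose $C_1=C_1(\eps)$ so that $M\Phi+mb\le C_1M\Phi$. Start from $U_0=U$. For as long as possible, choose an $a$-set $A_i\subseteq U_{i-1}$ and a $b$-set $B_i$ disjoint from $U_{i-1}$ whose union is independent in $H^-$, and put $U_i=U_{i-1}\cup B_i$. If this stops in fewer than $m$ steps, the last $U_i$ serves as $\overline U$. We bound the expected number of runs of length $m$.

By \eqref{eq:count}, there are at most $e^{2M\Phi\lambda}$ choices of $U$. Each step has at most $(eC_1M)^{2\Phi}e^{(1+o(1))\lambda b}$ choices. This is at most $e^{(1+\eps/12)\lambda b}$ when $c_1$ is small. Step $i$ forbids the $b\binom a{r-1}$ sets having one vertex in $B_i$ and $r-1$ in $A_i$. These lie in $U_i$ but not in $U_{i-1}$, so different steps forbid different sets. We have $(1-\eps/10)(1+\eps/2)\ge1+0.35\eps$. So by \eqref{eq:binom} and \eqref{eq:absent}, each step contributes a probability factor of at most $e^{-(1+\eps/3)\lambda b}$. The expected number of runs is at most
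\[
\exp\big(2M\Phi\lambda-m\eps\lambda b/4\big)\le\exp\big(2M\Phi\lambda-m\eps^2\Phi\lambda/80\big)\le e^{-\Phi\lambda}.\qedhere
\]
\end{proof}

\subsection{Proof of the Intractability Result}

\begin{proof}[Proof of Theorem~\ref{thm:find}]
By \eqref{eq:alpha} we may assume that $k\le3\Phi$. Put $\tau=\eps/20$ and $\eta=\eps/192$. Let $\cW$ be the event that $f$ $\eta$-finds size $k$. On $\cW$, fix a witness $S=S(H,\omega)$ and let $S_0$ consist of its first $\lceil(1+\eps)\Phi\rceil$ elements. Off $\cW$, let $S_0=\emptyset$. Apply Lemma~\ref{lem:chaos} to $S_0$ with $a=1$ to obtain $\cG$ and $c_0$, and put $u=c_0\Phi\lambda$.

Condition on a view for which the conclusion of Lemma~\ref{lem:closure} holds with $M=3$. Form a graph whose vertices are the independent sets of $H^-$ of size at least $(1+\eps)\Phi$, joining two of them if their symmetric difference has size at most $\eps\Phi/4$. Call its components \emph{clusters}.

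For a cluster $\cK$, take a subset $U$ of size $\lceil(1+\eps)\Phi\rceil$ of one of its members. We claim that every $T\in\cK$ has $|T\setminus\overline U|<\eps\Phi/20$. This holds for the chosen member by Lemma~\ref{lem:closure}. If it holds for $T$, then any neighbor $T'$ has $|T'\setminus\overline U|<\eps\Phi/2$, so the lemma applies to $T'$ as well. This proves the claim. On the event $B_\cK=\cW\cap\cG\cap\{S\in\cK\}$ we therefore have $|S_0\cap\overline U|\ge\Phi$, and so $\P[B_\cK\mid\cV_\tau]\le e^{-u}$.

Let $\rho^2=\eps\Phi/16$, and define functions of $x_E$ by
\[
\Psi_\cK=\max\Big\{0,\ 1-\rho^{-1}\min_{T\in\cK}\|\chi(f)-\one_T\|\Big\}.
\]
Indicators of sets in different clusters are more than $2\rho$ apart, so at each point at most one $\Psi_\cK$ is nonzero. Consequently $\sum_\cK\Psi_\cK^2\le1$, and for any two inputs $y,y'$,
\[
\sum_\cK\big(\Psi_\cK(y)-\Psi_\cK(y')\big)^2\le8\rho^{-2}\|f(y)-f(y')\|^2 .
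\]
It follows that $\sum_\cK\Inf[\Psi_\cK]\le8\rho^{-2}\sum_v\Inf[f_v]\le8\rho^{-2}D\,\E[\|f\|^2\mid\cV_\tau]$.

Since $\eta k\le\rho^2/4$, we have $\Psi_\cK\ge1/2$ on $B_\cK$. Apply the variational inequality with $h=\Psi_\cK^2$ and $w=u\one_{B_\cK}$, for which $\E e^w\le2$, and then apply the log-Sobolev inequality. This gives
\[
\frac u4\,\P[B_\cK\mid\cV_\tau]\le2\Inf[\Psi_\cK]+\E[\Psi_\cK^2\mid\cV_\tau].
\]
On $\cW$, the set $S$ belongs to some cluster. Summing over clusters and averaging over views yields
\[
\P[\cW]\le\frac4u\Big(\frac{768\,\xi D}{\eps}+1\Big)+e^{-u}+e^{-\Phi\lambda}=O\Big(\frac{\xi D}{\Phi\log d}\Big).\qedhere
\]
\end{proof}

\section{Listing Independent Sets in $\Hr(n,p)$}

This section proves Theorem~\ref{thm:list}. We may assume that $\gamma<2$, since listing a larger size implies listing a smaller one. Put
\[
k=\lceil\gamma\Phi\rceil,\qquad K=(\log d)^5,
\]
and note that $pk^{r-1}=\Theta(\log d)$. We first prove the structural property of $H^-$ that we need, then develop the steps of the induction, and finally combine them.

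\subsection{Forbidden Structures}

\begin{Lemma}\label{lem:cover}
Let $\tau\le1/2$ and $M\ge1$, and let $h\le k$ be a positive integer with $p\binom hr\ge8h\log(eMk/h)$. With probability at least $1-e^{-k\lambda}$, every set $U$ with $|U|\le Mk$ has $h$-subsets $T_1,\dots,T_m$, where $mh\le3Mk\lambda$, with the following property. If $T\subseteq U$ is an independent $h$-set of $H^-$, then more than half of the $r$-subsets of $T$ are \emph{covered}, that is, contained in some $T_i$.
\end{Lemma}

\begin{proof}
Start with the empty sequence, and keep appending any $T$ that violates the property. Let $m_0$ be the least integer with $m_0h>3Mk\lambda$. Each appended set forbids at least $\frac12\binom hr$ new $r$-sets. By \eqref{eq:count} and \eqref{eq:absent}, the expected number of runs $(U,T_1,\dots,T_{m_0})$ is at most
\[
e^{2Mk\lambda}\left[\Big(\frac{eMk}h\Big)^h\exp\Big(-\frac p4\binom hr\Big)\right]^{m_0}\le e^{2Mk\lambda-m_0h}\le e^{-k\lambda}.\qedhere
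\]
\end{proof}

\subsection{Guessing the Output}

Let $S=S(H,\omega)$ be the first independent $k$-subset of $\{v:f_v\ge1/2\}$, or $\emptyset$ if there is none.

\begin{Definition}
A \emph{$(\tau,M)$-guess} is a set $U$ of at most $Mk$ vertices, computed from $\cV_\tau$ and fresh independent randomness. Its \emph{cost} at level $\theta$ is $-\log\P[|U\cap S|\ge\theta k]$. We write $Z(\tau,M,\theta)$ for the least cost of such a guess.
\end{Definition}

The least cost is attained without fresh randomness, by choosing the best set for each view. The polynomial $f$ enters the argument only through the next lemma.

\begin{Lemma}[Starting]\label{lem:start}
Fix $\kappa>0$ and let $u$ be large in terms of $\kappa$. If $\P[S\ne\emptyset]\ge e^{-u}$, $\E\|f\|^2\le e^uk$ and $\tau D\le u$, then $Z(\tau,e^{12u},1-\kappa)\le2u$.
\end{Lemma}

\begin{proof}
Let $U=\{v:\P[v\in S\mid\cV_\tau]>e^{-12u}\}$. Since $|S|\le k$, we have $|U|\le e^{12u}k$. Apply Lemma~\ref{lem:hyper} with $g_v=2f_v$ and $B_v=\{v\in S\}$. It gives
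\[
\E|S\setminus U|\le e^{-3u}\cdot e^u\cdot2e^{u/2}k=2e^{-3u/2}k.
\]
So $|S\setminus U|>\kappa k$ with probability at most $e^{-u}/2$, and $U$ succeeds with probability at least $e^{-u}/2\ge e^{-2u}$.
\end{proof}

The next lemma hides more of the input. The guess we start from may succeed with only exponentially small probability, so we work with tuples of vertices.

\begin{Lemma}[Hiding more]\label{lem:amplify}
Let $R\ge1$, $R\tau\le1/2$, $\theta\ge\kappa\ge1/K$ and $z\ge\log K$. If $Z(\tau,K,\theta)\le z$, then
\[
Z(R\tau,K^{48R},\theta-\kappa)\le102Rz .
\]
\end{Lemma}

\begin{proof}
Let $j=\lceil z/\log K\rceil$, so that $e^z\le K^j\le e^{2z}$. Put $M=K^{48R}$ and $\beta=M^{-j}$. Let $U$ be an optimal deterministic $(\tau,K)$-guess, with hidden set $E'$, and let $T=U\cap S$. Thus $\P[|T|\ge\theta k]\ge K^{-j}$. Form the view $\cV_{R\tau}$ using a hidden set that is independent of $E'$ given $H^+$. For a tuple $J\in[n]^i$, with repetitions allowed, define
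\[
\phi(J)=\P[J\in S^i\mid\cV_{R\tau}],
\]
where $\phi=1$ on the empty tuple. Let $X$ be the number of $J\in T^j$ with $\phi(J)\le\beta$.

\medskip\noindent\textbf{Step 1: $X$ is usually small.}
Condition on $(\omega,H^+)$. For $J\in[n]^j$, let $h_J=\one\{J\in U^j\}$ and $g_J(x)=\E_{E'}h_J$. Since $h_J$ does not depend on $x_{E'}$, its coefficient $\hat h_J(\sigma)$ vanishes unless $\sigma\cap E'=\emptyset$. By Cauchy--Schwarz,
\[
\hat g_J(\sigma)^2\le(1-\tau)^{|\sigma|}\,\E_{E'}\hat h_J(\sigma)^2 .
\]
Split $g_J=g_J^{\le}+g_J^{>}$ at degree $D'=8j(\log K)/\tau$. Since $\sum_Jh_J^2\le(Kk)^j$, we obtain
\[
\sum_J\E(g_J^{\le})^2\le(Kk)^j,\qquad\sum_J\E(g_J^{>})^2\le e^{-\tau D'}(Kk)^j .
\]
Now remove the conditioning. We have $\E X=\sum_J\E[g_J\one\{J\in S^j,\ \phi(J)\le\beta\}]$ and $\sum_J\P[J\in S^j]\le k^j$. Apply Lemma~\ref{lem:hyper} to the low-degree parts and Cauchy--Schwarz to the rest:
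\[
\E X\le K^{j/2}k^j\big(\beta^{1/4}e^{R\tau D'}+e^{-\tau D'/2}\big)=K^{j/2}k^j\big(K^{-4Rj}+K^{-4j}\big)\le2K^{-7j/2}k^j .
\]
Hence $\P[X>(\kappa k)^j/2]\le4K^{-5j/2}\le K^{-j}/2$. The event
\[
\mathcal A=\{|T|\ge\theta k\ \text{ and }\ X\le(\kappa k)^j/2\}
\]
therefore has probability at least $K^{-j}/2$.

\medskip\noindent\textbf{Step 2: many tuples predict most of $T$.}
Write $Jv$ for $J$ with $v$ appended, and let $U_J=\{v:\phi(Jv)>\phi(J)/M\}$. Since $\sum_v\phi(Jv)\le k\phi(J)$, we have $|U_J|\le Mk$. For $0\le i<j$, call $J\in T^i$ \emph{good} if $\phi(J)>\beta$ and $|T\setminus U_J|\le\kappa k$. Let $N_i$ be the number of good tuples of length $i$.

Suppose that $\mathcal A$ holds. Grow a random tuple from the empty one, stopping when it is good or has length $j$. If $\phi(J)\le\beta$, append a uniform element of $T$. Otherwise append a uniform element of $T\setminus U_J$. Each step has at least $\kappa k$ options, so any given tuple of length $i$ is reached with probability at most $(\kappa k)^{-i}$. The value of $\phi$ never increases, and until it is at most $\beta$ it drops by a factor of at least $M$ in each step. So any tuple of length $j$ that is reached is counted by $X$. It follows that
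\begin{equation}\label{eq:good}
\sum_{i<j}N_i(\kappa k)^{-i}\ge1-X(\kappa k)^{-j}\ge\frac12 .
\end{equation}

\medskip\noindent\textbf{Step 3: the new guess.}
Choose $i\in\{0,\dots,j-1\}$ uniformly. Then choose $J\in[n]^i$ with probability $\phi(J)/k^i$ and output $U_J$. These probabilities sum to at most one, and with the remaining probability we output $\emptyset$. This is an $(R\tau,M)$-guess. On $\mathcal A$, it contains at least $(\theta-\kappa)k$ vertices of $S$ whenever $J$ is good. By \eqref{eq:good}, it succeeds with probability at least
\[
\frac{K^{-j}}2\cdot\frac{\beta\kappa^j}{2j}\ge K^{-51Rj}\ge e^{-102Rz}.\qedhere
\]
\end{proof}

\begin{Lemma}[Shortening the list]\label{lem:shrink}
There is $C_2\ge1$ such that the following holds. Let $\tau\le1/2$, $M\ge K$ and $\kappa\in(0,1]$ satisfy $C_2\log M\le\kappa^{r-1}\log d$. Then
\[
Z(\tau,K,\theta-\kappa)\le Z(\tau,M,\theta)+\frac{C_2\log M}\kappa,
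\]
provided that the right side is at most $k\lambda/2$.
\end{Lemma}

\begin{proof}
We first prove a single step. If $M\ge K$, $\kappa\le1$, $p(\kappa k)^{r-1}\ge16r^r\log M$ and $Z(\tau,M,\theta)\le k\lambda/2$, then
\begin{equation}\label{eq:onestep}
Z(\tau,M^{3/4},\theta-\kappa)\le Z(\tau,M,\theta)+\frac{11\log M}\kappa .
\end{equation}
These hypotheses give $\kappa k\ge r$ and $3/\kappa\le3pk^{r-1}\le M$. So $h=\lceil\kappa k\rceil$ satisfies
\[
p\binom hr\ge p\Big(\frac hr\Big)^r\ge16h\log M\ge8h\log(eMk/h),
\]
and Lemma~\ref{lem:cover} applies. Let $U$ be an optimal $(\tau,M)$-guess. If $U$ is empty or the conclusion of that lemma fails, we output $\emptyset$. Otherwise take the sets $T_1,\dots,T_m$, which can be computed from the view.

Let $Y$ be the set of vertices lying in more than $\sqrt M$ of the $T_i$, so that $|Y|\le3\sqrt Mk\lambda$. For $v\notin Y$, let $N(v)$ be the union of the $T_i$ containing $v$. For $v\in Y$, let $N(v)=\emptyset$. Put $\ell=\lceil4k/h\rceil$, and note that $\ell\le5/\kappa$ and $\ell h\le5k$. Sample $v_1,\dots,v_\ell$ independently and uniformly from $U$, and output
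\[
U'=Y\cup N(v_1)\cup\dots\cup N(v_\ell).
\]
Its size is at most $(3\lambda+5)\sqrt Mk\le M^{3/4}k$.

Fix $S$ and reveal the samples one at a time. Suppose that at least $h$ vertices of $U\cap S$ lie outside the current union, and let $T$ consist of $h$ of them. More than half of the $r$-subsets of $T$ are covered. By averaging, for at least $h/3$ vertices $v\in T$, at least a quarter of the $r$-subsets of $T$ through $v$ are covered. Each such $v$ lies outside $Y$ and satisfies
\[
\binom{|N(v)\cap T|-1}{r-1}\ge\frac14\binom{h-1}{r-1},
\]
so $|N(v)\cap T|\ge h/4$. Thus the next sample adds at least $h/4$ new vertices of $U\cap S$ with probability at least $h/(3Mk)\ge M^{-2}$. Since $\ell h/4\ge k$, with probability at least $M^{-2\ell}$ the set $U'$ misses at most $h-1\le\kappa k$ vertices of $U\cap S$. So $U'$ succeeds at level $\theta-\kappa$ with probability at least $\big(e^{-Z(\tau,M,\theta)}-e^{-k\lambda}\big)M^{-10/\kappa}$. This proves \eqref{eq:onestep}.

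Now let $\zeta=(3/4)^{1/r}$. Apply \eqref{eq:onestep} with $M_i=M^{(3/4)^i}$ and $\kappa_i=(1-\zeta)\zeta^i\kappa$ for $i=0,1,\dots$, stopping once $M_i\le K$. We have $\zeta^{r-1}\ge3/4$ and $pk^{r-1}=\Theta(\log d)$, so $p(\kappa_ik)^{r-1}\ge16r^r\log M_i$ when $C_2$ is large. The losses $\kappa_i$ sum to at most $\kappa$. The added costs sum to at most
\[
\frac{11\log M}{(1-\zeta)\kappa}\sum_{i\ge0}\Big(\frac34\Big)^{i(1-1/r)}\le\frac{C_2\log M}\kappa .
\]
In particular, all intermediate costs are at most $k\lambda/2$, as required.
\end{proof}

Above the threshold, lost vertices can be recovered.

\begin{Lemma}[Recovering]\label{lem:repair}
Let $\gamma=1+\eps$ with $\eps\in(0,1)$, let $\kappa=\eps/20$, and let $c_1,C_1$ be as in Lemma~\ref{lem:closure}. If $\tau\le\eps/20$, $1\le M\le d^{c_1}/3$ and $Z(\tau,M,1-3\kappa)\le\Phi\lambda/2$, then
\[
Z(\tau,3C_1M,1-\kappa)\le Z(\tau,M,1-3\kappa)+1 .
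\]
\end{Lemma}

\begin{proof}
An optimal guess $U$ has at most $3M\Phi$ vertices. Replace it by the set $\overline U$ of Lemma~\ref{lem:closure}, which exists except with probability $e^{-\Phi\lambda}$. If $|U\cap S|\ge(1-3\kappa)k\ge(1+\eps/2)\Phi$, then $|S\setminus\overline U|<\eps\Phi/20\le\kappa k$.
\end{proof}

\subsection{Proof of the Intractability Result}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Suppose for contradiction that $\P[S\ne\emptyset]>d^{-c}$. We use the following parameters:
\[
\begin{array}{lllll}
\text{if }\gamma\le1:&\tau^*=1/2,&\kappa_0=1/8,&\kappa=1/(8L),&\theta_i=3/4-2i\kappa;\\[3pt]
\text{if }\gamma=1+\eps>1:&\tau^*=\eps/20,&\kappa_0=\eps/20,&\kappa=\eps/20,&\theta_i=1-2\kappa .
\end{array}
\]
In both cases $\theta_0=1-2\kappa_0$, $\theta_L\ge1/2$ and $\kappa\ge1/K$. Lemma~\ref{lem:chaos}, with $\tau=\tau^*$ and $a=\gamma/2$, shows that any $(\tau^*,K)$-guess succeeds at level $1/2$ with probability at most $2e^{-c_0\Phi\lambda}$. Hence
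\begin{equation}\label{eq:final}
Z(\tau^*,K,1/2)>z^*,\qquad\text{where }z^*=\tfrac12\min\{c_0,\gamma,1\}\,\Phi\lambda .
\end{equation}
We construct a guess contradicting this. All costs below are at most $z^*$, so the provisos in Lemmas~\ref{lem:shrink} and~\ref{lem:repair} hold. The constant $c$ is chosen small in terms of $r$ and $\gamma$ only.

Let $u=\kappa_0^{r-1}(\log d)/(12C_2)$ and $\tau_0=\min\{\tau^*,u/D\}$. For small $c$, Lemma~\ref{lem:start} gives $Z(\tau_0,e^{12u},1-\kappa_0)\le2u$. Lemma~\ref{lem:shrink} then gives
\[
Z(\tau_0,K,\theta_0)\le2u+\kappa_0^{r-2}\log d\le z_0,\qquad\text{where }z_0=2\log d .
\]
Since $\Phi\to\infty$, we have $z_0\le z^*$. If $\tau_0=\tau^*$, this already contradicts \eqref{eq:final}.

Otherwise, define $R_0>1$ by $R_0^L=\tau^*/\tau_0=\tau^*D/u$, and put
\[
\tau_i=R_0^i\tau_0,\qquad z_i=(103R_0)^iz_0 .
\]
For small $c$, the bound $D\le cR^L\log d$ gives $R_0\le R$. The bound $D\le c\,103^{-L}\Phi\log d$ gives
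\[
z_L=\frac{2\tau^*\log d}u\cdot103^LD\le z^* .
\]
We claim that $Z(\tau_i,K,\theta_i)\le z_i$ for $0\le i\le L$. Assume this for some $i<L$, and let $M=K^{48R_0}$. Lemma~\ref{lem:amplify} gives
\[
Z(\tau_{i+1},M,\theta_i-\kappa)\le102R_0z_i .
\]

Suppose that $\gamma\le1$. Then $\log M\le240R\log\log d\le240c(\log d)/L^{r-1}$, so $C_2\log M\le\kappa^{r-1}\log d$ for small $c$. Lemma~\ref{lem:shrink} returns the list size to $Kk$ and lowers the level to $\theta_i-2\kappa=\theta_{i+1}$. It adds at most $\kappa^{r-2}\log d\le\log d$ to the cost.

Suppose instead that $\gamma>1$. Then $M\le d^{240c}$, so for small $c$ we have $3M\le d^{c_1}$ and $C_2\log(3C_1M)\le\kappa^{r-1}\log d$. Lemma~\ref{lem:repair} raises the level from $1-3\kappa$ to $1-\kappa$. Lemma~\ref{lem:shrink} then returns the list size to $Kk$ at level $1-2\kappa=\theta_{i+1}$. Together they add at most $1+\log d$ to the cost.

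In both cases the added cost is at most $z_i$, so $Z(\tau_{i+1},K,\theta_{i+1})\le103R_0z_i=z_{i+1}$. This proves the claim. Since $\tau_L=\tau^*$ and $\theta_L\ge1/2$, the case $i=L$ contradicts \eqref{eq:final}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (a), we have $\log d\ge\frac12\log n$ and $\Phi\le(\log d)^{\nu+2}$ when $d$ is large. Take $R=\sqrt{\log d}$ and $L=\lceil2\nu+4\rceil$. Then $R^L\ge\Phi$, and Theorem~\ref{thm:list} gives $D>c\,103^{-L}\Phi\log d$.

For (b), take $R=103^{1/\eps}$, where we may assume that $\eps\le1$. Let $L$ be the largest integer such that
\[
(103R)^L\le\Phi\qquad\text{and}\qquad RL^{r-1}\le\frac{c\log d}{\log\log d}.
\]
For large $d$ we have $L\ge1$, and Theorem~\ref{thm:list} gives $D>cR^L\log d\ge R^{L+1}$. If $L+1$ violates the first condition, then $R^{L+1}>\Phi^{1/(1+\eps)}\ge\Phi^{1-\eps}$. If it violates the second, then $R^{L+1}\ge\exp\big(c'(\log d/\log\log d)^{1/(r-1)}\big)$.

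For (c), argue in the same way, imposing only the first condition on $L$.
\end{proof}

\end{document}
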